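\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,geometry}
\usepackage[rm,bf,tiny,center]{titlesec}
\titlelabel{\thetitle.\enspace}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\II}{\mathcal{I}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\head}[1]{{\normalfont\textbf{#1.}}}
\newcommand{\eop}{\hfill$\Box$\medskip}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\topp}{top}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\Ch}{Ch}
\newtheorem{num}{}[section]

\begin{document}

\begin{center}
{\large\textbf{Extensions and tilting modules of 1-quasi-hereditary algebras}}
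\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Pu\v{c}inskait\.{e} determined the quiver of a 1-quasi-hereditary algebra, and computed its characteristic tilting module in the case where the Ringel dual is again 1-quasi-hereditary. We drop two of her four axioms and, for the resulting class, express all $\Ext$-groups between simple modules through the cohomology of the poset. We also construct all indecomposable tilting modules and give a formula for their multiplicities, with no assumption on the Ringel dual. Along the way we obtain minimal relations for every 1-quasi-hereditary algebra, and the exact Borel subalgebra whose existence she conjectured.
\end{abstract}

\begin{center}
\textbf{Introduction}
\end{center}

Among the quasi-hereditary algebras of Cline, Parshall and Scott \cite{CPS}, the 1-quasi-hereditary algebras of Pu\v{c}inskait\.{e} \cite{P1} are modelled on the blocks of category $\mathcal O$ in rank at most two. They are defined by four axioms: the poset $\La$ is bounded, the multiplicities allowed by the order are equal to $1$, all indecomposable projectives have the same simple socle, and the standard modules embed into the largest one (the last two together with their duals). The main results of \cite{P1} are as follows. Theorem A there shows that $\La$ determines the quiver, the shape of the relations and the $\De$-good filtrations of the projectives. Theorem B shows that the Ringel dual $R(A)$ is 1-quasi-hereditary exactly when all indecomposable tilting modules $T(i)$ are local, and describes $T(i)$ in that case. Examples where this fails are given in \cite{P2}. The later paper \cite{P3}, which extends \cite{DHM}, translates the theory into the language of local self-injective algebras; its explicit description of the Ringel dual again assumes that $R(A)$ is 1-quasi-hereditary.

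Here we determine the higher extensions and the non-local tilting modules. We need neither the bounds nor the socle axiom: we keep the multiplicity axiom, and ask that $\De(j)\hookrightarrow\De(i)$ and $\nabla(i)\twoheadrightarrow\nabla(j)$ for $j\le i$. We call such algebras \textit{weakly 1-quasi-hereditary}. They exist on every finite poset.

Let $K\La$ be the incidence algebra of $\La$. For $l<j$ put $h^p(l,j)=\dim\widetilde H^{p-2}((l,j);K)$, where $(l,j)$ is the order complex of the open interval and $\widetilde H^{-1}(\emptyset;K)=K$. Put $h^p(l,l)=\delta_{p0}$, and $h^p(l,j)=0$ if $l\not\le j$.

\medskip\noindent
\textbf{Theorem A.} \textit{Let $A$ be a weakly 1-quasi-hereditary $K$-algebra with poset $\La$.
\begin{itemize}
\item[(1)] For all $j,k\in\La$ and $m\ge0$,
\[
\dim\Ext_A^m(S(j),S(k))=\sum_{l\le j,k}\ \sum_{p+q=m}h^p(l,j)\,h^q(l,k).
\]
In particular, $\gldim A=2\gldim K\La$.
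\item[(2)] If $\La$ has a least element, then $K\La$ is an exact Borel subalgebra and $(K\La)^{op}$ is a $\De$-subalgebra of $A$. Moreover, $A$ has a minimal system of relations consisting of minimal commutativity relations for these two subalgebras and one relation for each path that goes one step down and then one step up.
\item[(3)] The $\De$-good filtrations of $P(j)$ correspond bijectively to the linear extensions of $\{l\mid l\ge j\}$.
\end{itemize}}

The description of the quiver in \cite{P1} is the case $m=1$ of (1). The existence of the subalgebras in (2) was conjectured in \cite[Remark 4.5]{P1}; the general theorem of Koenig, K\"ulshammer and Ovsienko \cite{KKO} gives an exact Borel subalgebra only up to Morita equivalence. Thus 1-quasi-hereditary algebras are Reedy algebras in the sense of \cite{DS,CDK}. K\"onig \cite{K2} proved the doubling of the global dimension for algebras with a decomposition $C\otimes C^{op}$ whose standard modules are semisimple over $C^{op}$, so in the situation of (2) the last assertion of (1) also follows from his theorem.

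Our main result concerns the multiplicities $t_{ki}=(T(i):\De(k))$. These are not determined by $\La$. Let $\Ch(k,i)$ be the set of chains $k=\sigma_0<\dots<\sigma_r=i$. In Definition \ref{gamma} we write down a square matrix $\Gamma_{ki}$ indexed by $\Ch(k,i)$, each non-zero entry of which is a signed product of structure constants of the algebra.

\medskip\noindent
\textbf{Theorem B.} \textit{Let $A$ be weakly 1-quasi-hereditary. The numbers $t_{ki}$ are the unique solution of the unitriangular system
\[
\sum_{k\le j\le i}t_{kj}\cdot\rank\Gamma_{ji}=|\Ch(k,i)|\qquad(k\le i).
\]
They satisfy $1\le t_{ji}\le t_{ki}\le|\Ch(k,i)|$ for $k\le j\le i$.}

\medskip
If $\La$ has a least element, the proof constructs $T(i)$ itself as a representation of the quiver. The criterion of \cite{P1} for the Ringel dual then extends as follows. Here $\Phi_{1i}$ is a matrix of structure constants indexed by the open interval $(1,i)$.

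\medskip\noindent
\textbf{Theorem C.} \textit{Let $A$ be weakly 1-quasi-hereditary, and let $\La$ be bounded with least element $1$. The following are equivalent: $R(A)$ is 1-quasi-hereditary; all arrows in the quiver of $R(A)$ join neighbours in $\La$; all $T(i)$ are local; all $\Phi_{1i}$ are invertible. These conditions force $A$ to be 1-quasi-hereditary.}

\medskip
Section 1 fixes notation and lists the general facts that we quote. In Section 2 we construct a basis, the Borel subalgebra and the good filtrations. Section 3 treats extensions and relations, which completes Theorem A. Theorem B is proved in Section 4, and Theorem C, in a version for arbitrary posets, in Section 5. The examples of Section 6 show that the field cannot be removed from Theorem A, nor the structure constants from Theorem B.

\section{Preliminaries}
{\small Let $K$ be a field and $(\La,\le)$ a finite poset. By $A$ we denote a finite dimensional $K$-algebra with $A/\rad A\cong K^{\La}$ and a corresponding complete set of primitive orthogonal idempotents $e_i$, $i\in\La$. Modules are finite dimensional left modules, and $\DD=\Hom_K(-,K)$. A path from $j$ to $k$ lies in $e_kAe_j$.\par}

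\medskip
We write $j\triangleleft i$ if $i$ covers $j$, and then call $i$ and $j$ neighbours. Put $\La^{(j)}=\{l\mid l\ge j\}$. A least or greatest element of $\La$, if there is one, is called $1$ or $n$ respectively. For an upper set $U\subseteq\La$ put $e_U=\sum_{l\in U}e_l$ and $J_U=Ae_UA$.

Let $S(i)$, $P(i)$, $I(i)$ be the simple, projective and injective modules at $i$. The largest quotient of $P(i)$ and the largest submodule of $I(i)$ with composition factors among the $S(j)$, $j\le i$, are $\De(i)$ and $\nabla(i)$. The modules filtered by the $\De(i)$ are called $\De$-good and form the category $\FF(\De)$; similarly for $\FF(\nabla)$. We always assume that $A$ is quasi-hereditary, that is, $[\De(i):S(i)]=1$ and the kernel of $P(i)\to\De(i)$ is filtered by modules $\De(l)$ with $l>i$. The following facts can be found in \cite{DR}, \cite{R} and \cite[Appendix]{Do}.

\begin{itemize}
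\item[(F1)] $\Ext^m_A(\De(i),\nabla(j))$ vanishes unless $m=0$ and $i=j$, when it is spanned by $\De(i)\twoheadrightarrow S(i)\hookrightarrow\nabla(i)$. For $M\in\FF(\De)$ we have $(M:\De(i))=\dim\Hom_A(M,\nabla(i))$, and dually. A module $N$ is $\nabla$-good if and only if $\Ext^1_A(\De(i),N)=0$ for all $i$.
\item[(F2)] $A^{op}$ is quasi-hereditary with standard modules $\DD\nabla(i)$. If $l$ is minimal in an upper set $U$, multiplication $Ae_l\otimes e_lA\to A$ induces an isomorphism $\De(l)\otimes_K\DD\nabla(l)\cong J_U/J_{U\setminus\{l\}}$.
\item[(F3)] The indecomposables in $\FF(\De)\cap\FF(\nabla)$ are modules $T(i)$, $i\in\La$, with $\dim e_iT(i)=1$ and $e_jT(i)=0$ for $j\not\le i$. There is an injection $\De(i)\to T(i)$ with $\De$-good cokernel and a surjection $\pi_i:T(i)\to\nabla(i)$ with $\nabla$-good kernel. Let $T=\bigoplus_iT(i)$. Then $R(A)=\End_A(T)^{op}$ is quasi-hereditary for the opposite order, with standard modules $\Hom_A(T,\nabla(k))$. As quasi-hereditary algebras, $R(R(A))\cong A$ and $R(A^{op})\cong R(A)^{op}$.
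\item[(F4)] Let $U$ be an upper set. Then $A/J_U$ is quasi-hereditary on $\La\setminus U$, with the same modules $\De(i),\nabla(i),T(i)$ for $i\notin U$. The algebra $e_UAe_U$ is quasi-hereditary on $U$, and its corresponding modules are $e_U\De(i)$, $e_U\nabla(i)$, $e_UT(i)$ for $i\in U$.
\end{itemize}

\begin{num}\head{Definition}\normalfont\
The algebra $A$ is \textit{weakly 1-quasi-hereditary} if for all $j\le i$
\begin{itemize}
\item[(W1)] $[\De(i):S(j)]=[\nabla(i):S(j)]=1$,
\item[(W2)] there are an injection $\De(j)\to\De(i)$ and a surjection $\nabla(i)\to\nabla(j)$.
\end{itemize}
It is \textit{1-quasi-hereditary} if in addition $\La$ is bounded and $\soc P(j)\cong\topp I(j)\cong S(1)$ for all $j$.
\end{num}

The second notion agrees with \cite[Definition 1.2]{P1}. Indeed, $[\nabla(i):S(j)]=(P(j):\De(i))$ by (F1). In \cite{P1} condition (W2) is imposed only for $i=n$, but this implies it for all $i$: a copy of $\De(j)$ in $\De(n)$ is generated by the line $e_j\De(n)$, which lies in the copy of $\De(i)$ when $j\le i$; the argument for $\nabla$ is dual.

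\textit{From now on $A$ is weakly 1-quasi-hereditary.} So are $A^{op}$, $A/J_U$ and $e_UAe_U$. Combining the last two constructions we get, for $k\le i$, a weakly 1-quasi-hereditary algebra $A[k,i]$ on the closed interval $[k,i]$. By (F4), the numbers $t_{ab}=(T(b):\De(a))$ with $a,b\in[k,i]$ are the same for $A$ and $A[k,i]$. Since $\De(k)$ and $\nabla(k)$ have the same dimension vector, and these vectors are linearly independent, we also have $t_{ki}=(T(i):\nabla(k))$. Hence $A$ and $A^{op}$ have the same numbers $t_{ki}$.

\section{A basis and an exact Borel subalgebra}
{\small We first extend the basis of \cite[Theorem 3.2]{P1} to our setting. The basis depends on choices, and we use this freedom to make its two halves closed under multiplication.\par}

\medskip
A \textit{frame} of $A$ consists of elements $d_{kl}\in e_kAe_l$ and $u_{lk}\in e_lAe_k$, for $k\le l$, such that $d_{ll}=u_{ll}=e_l$, the image of $d_{kl}$ in $\De(l)$ is non-zero, and the image of $u_{lk}$ in the quotient $\DD\nabla(l)$ of $e_lA$ is non-zero. Frames exist by (W1). A frame is \textit{multiplicative} if
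\begin{equation}\label{mult}
d_{jk}d_{kl}=d_{jl},\qquad u_{lk}u_{kj}=u_{lj}\qquad(j\le k\le l).
\end{equation}
Recall from \cite{K1} that a subalgebra $B$ with simples $S_B(i)$, $i\in\La$, is an \textit{exact Borel subalgebra} if it is quasi-hereditary with simple standard modules, $A\otimes_B-$ is exact, and $A\otimes_BS_B(i)\cong\De(i)$. A subalgebra $C$ is a \textit{$\De$-subalgebra} if $C^{op}$ is an exact Borel subalgebra of $A^{op}$.

\begin{num}\label{borel}\head{Theorem}
If $\La$ has a least element, then $A$ has a multiplicative frame. For any such frame, the $u_{lk}$ span an exact Borel subalgebra $B\cong K\La$, and the $d_{kl}$ span a $\De$-subalgebra $C\cong(K\La)^{op}$.
\end{num}

The proof uses the next lemma, in which $\La$ is arbitrary. Put
\[
A^-=A/\Ann\Big(\bigoplus_i\De(i)\Big),\qquad A^+=A/\Ann\Big(\bigoplus_i\nabla(i)\Big).
\]

\begin{num}\label{frame}\head{Lemma}
Every frame has the following properties.
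\begin{itemize}
\item[(1)] The products $d_{kl}u_{lj}$ with $l\ge j,k$ form a basis of $e_kAe_j$.
\item[(2)] For $j\le k\le l$, the images of $d_{jk}d_{kl}$ in $\De(l)$ and of $u_{lk}u_{kj}$ in $\DD\nabla(l)$ are non-zero.
\item[(3)] The kernel of $A\to A^-$ is spanned by the $d_{kl}u_{lj}$ with $l>j$, and that of $A\to A^+$ by those with $l>k$. The $\De(i)$ are the indecomposable projective $A^-$-modules, and the $\nabla(i)$ are the indecomposable injective $A^+$-modules.
\item[(4)] For $k<a,b$ there are unique scalars $c_k^l(a,b)$ with
\begin{equation}\label{str}
u_{ak}d_{kb}=\sum_{l>a,b}c_k^l(a,b)\,d_{al}u_{lb}.
\end{equation}
\item[(5)] For $j\le i$, right multiplication by $u_{ij}$ is injective on $Ae_i$ and maps $e_mAe_i$ onto $e_mAe_j$ for every $m\ge i$. Dually, left multiplication by $d_{ji}$ is injective on $e_iA$ and maps $e_iAe_m$ onto $e_jAe_m$ for $m\ge i$.
\end{itemize}
\end{num}

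\textit{Proof.} By duality it suffices to prove one half of each symmetric statement.

(1) The images of the $d_{kl}$ form a basis of $\De(l)$, and those of the $u_{lj}$ a basis of $\DD\nabla(l)$. Apply (F2) along a maximal chain of upper sets.

(2) An injection $\De(k)\to\De(l)$ can be scaled to send the class of $e_k$ to the class of $d_{kl}$. It then sends the non-zero class of $d_{jk}$ to the class of $d_{jk}d_{kl}$.

(3) By (W1) and (W2), the submodule of $\De(i)$ generated by $e_j\De(i)$ is zero or isomorphic to $\De(j)$. So $u_{lj}$ annihilates $\De(i)$ when $l>j$. The only other basis element of $e_kAe_j$ is $d_{kj}$, present when $k\le j$, and it does not annihilate $\De(j)$. This gives the kernel. The surjection $A^-e_j\to\De(j)$ is now bijective by dimension.

(4) By (3), $u_{ak}$ lies in the kernel of $A\to A^-$ and $d_{kb}$ in the kernel of $A\to A^+$. Their product lies in both.

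(5) Let $j<i$. By (2), replacing $u_{lj}$ by $u_{li}u_{ij}$ for all $l\ge i$ gives another frame. Right multiplication by $u_{ij}$ sends the basis elements $d_{ml}u_{li}$ of $Ae_i$ to distinct elements of the basis attached to the new frame. If $m\ge i$, all basis elements of $e_mAe_j$ arise in this way.\eop

We put $c_k^l(a,b)=0$ unless $l>a$ and $l>b$. It is important below that both inequalities are strict.

\medskip
\textit{Proof of the theorem.} Take any frame and keep its elements $u_{i1}$. By \ref{frame}(5), for $j\le i$ there is exactly one element of $e_iAe_j$, which we now call $u_{ij}$, such that $u_{ij}u_{j1}=u_{i1}$. Its image in the right module $\DD\nabla(i)$ is non-zero, because that of $u_{i1}$ is. Uniqueness gives $u_{ii}=e_i$ and $u_{li}u_{ij}=u_{lj}$. Treating the $d_{ji}$ dually, we obtain a multiplicative frame.

For such a frame, $B$ has the multiplication table of $K\La$, and its standard modules are simple. By \ref{frame}(1), $A=\bigoplus_{k\le l}d_{kl}B$ with $d_{kl}B\cong e_lB$, so $A$ is a projective right $B$-module. The module $A\otimes_BS_B(i)=Ae_i/A(\rad B)e_i$ is the quotient of $Ae_i$ by the span of the $d_{kl}u_{li}$ with $l>i$. This is $\De(i)$ by \ref{frame}(3). The statement about $C$ is dual.\eop

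The next result is Theorem A(3). It extends \cite[Proposition 4.2]{P1}.

\begin{num}\head{Proposition}
The submodules $D$ of $P(j)$ such that $D$ and $P(j)/D$ are $\De$-good are the $J_Ue_j$, where $U\subseteq\La^{(j)}$ is an upper set. Hence the $\De$-good filtrations of $P(j)$ correspond to the linear extensions of $\La^{(j)}$.
\end{num}

\textit{Proof.} By (F2), $J_Ue_j$ is filtered by the $\De(l)$ with $l\in U$, and $P(j)/J_Ue_j$ by those with $l\in\La^{(j)}\setminus U$, each occurring once.

Conversely, given $D$, let $U=\{l\mid(D:\De(l))=1\}\subseteq\La^{(j)}$. For $l\ge j$ let $f_l$ span $\Hom_A(P(j),\nabla(l))$. Restriction to $\Hom_A(D,\nabla(l))$ is surjective by (F1). Thus $l\in U$ if and only if $f_l(D)\ne0$, that is, if and only if $f_l(e_lD)\neq0$. By \ref{frame}(5), $e_lP(j)$ is a cyclic module over the local algebra $e_lAe_l$, so its only maximal submodule is its intersection with $\ker f_l$. Therefore $l\in U$ if and only if $e_lP(j)\subseteq D$. For $m\ge l$ we have $e_mP(j)=e_mAe_lu_{lj}$, again by \ref{frame}(5). So $U$ is an upper set and $J_Ue_j\subseteq D$. The dimensions agree, hence $D=J_Ue_j$.

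It follows that $\De$-good filtrations correspond to maximal chains of upper sets in $\La^{(j)}$, and these correspond to linear extensions.\eop

\section{Extensions and minimal relations}
{\small Modules over $A^-$ have resolutions by standard modules, and modules over $A^+$ have coresolutions by costandard modules. We compute extensions by pairing the two, and find that no cancellation occurs. For related computations see \cite{Th}, on standard modules over dual extension algebras, and \cite{A}, where simple modules over another family of Reedy algebras are treated by way of standard and costandard modules.\par}

\begin{num}\label{ext}\head{Theorem}
Let $M$ be an $A^-$-module and $N$ an $A^+$-module. The Yoneda product over $A$ induces, for every $m$, an isomorphism
\[
\bigoplus_{l\in\La}\ \bigoplus_{p+q=m}\Ext^q_{A^+}(S(l),N)\otimes_K\Ext^p_{A^-}(M,S(l))\longrightarrow\Ext^m_A(M,N).
\]
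In particular, Theorem A(1) holds.
\end{num}

For incidence algebras the following lemma is due to Cibils \cite{Ci} and Igusa and Zacharia \cite{IZ}. The same argument applies to $A^\pm$.

\begin{num}\label{inc}\head{Lemma}
$\dim\Ext^p_{A^+}(S(l),S(j))=\dim\Ext^p_{A^-}(S(j),S(l))=h^p(l,j)$.
\end{num}

\textit{Proof.} Let $\mathfrak r=\rad A^+$. It has as a basis the classes of the $u_{ba}$ with $a<b$. By the normalized bar resolution over $\bigoplus_iKe_i$, the first $\Ext$-group is dual to the $p$-th homology of the complex $e_j\mathfrak r^{\otimes\bullet}e_l$. The case $l\not<j$ is clear. For $l<j$, the term of degree $p$ has one basis vector $u_{\sigma_p\sigma_{p-1}}\otimes\dots\otimes u_{\sigma_1\sigma_0}$ for every chain $l=\sigma_0<\dots<\sigma_p=j$. By \ref{frame}(2) we can rescale this vector so that the product of its factors is the class of $u_{jl}$. The differential then becomes the alternating sum of the deletions of an inner element. We obtain the augmented chain complex of $(l,j)$, shifted by two. The second equality follows by passing to $A^{op}$.\eop

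\textit{Proof of the theorem.} Let $X_\bullet\to M$ be a minimal projective resolution over $A^-$, and $N\to Y^\bullet$ a minimal injective resolution over $A^+$. Both are finite, since the quivers of $A^\pm$ have no oriented cycles. By \ref{frame}(3), each $X_p$ is a direct sum of standard modules and each $Y^q$ is a direct sum of costandard modules. Thus $\Ext^{>0}_A(X_p,Y^q)=0$. By induction on the lengths of the complexes, morphisms $X_\bullet\to Y^\bullet[m]$ are therefore the same in the homotopy category and in the derived category of $A$. So $\Ext^m_A(M,N)$ is the $m$-th cohomology of the total complex of $\Hom_A(X_\bullet,Y^\bullet)$.

By (F1), every map $X_p\to Y^q$ kills $\rad X_p$ and has its image in $\soc Y^q$. By minimality, the differential of $X_\bullet$ maps into the radical and that of $Y^\bullet$ kills the socle. Hence the total complex has zero differential. Moreover, composition gives an isomorphism
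\[
\bigoplus_l\Hom_A(S(l),Y^q)\otimes_K\Hom_A(X_p,S(l))\cong\Hom_A(X_p,Y^q).
\]
By minimality the factors on the left are the $\Ext$-groups in the statement, and composition represents the Yoneda product.

Simple modules are modules over both $A^-$ and $A^+$, so Lemma \ref{inc} gives the formula of Theorem A(1). Let $s$ be maximal such that $h^s(l,j)\ne0$ for some $l,j$. The computation in the lemma gives $s=\gldim K\La$. The formula gives $\Ext_A^{2s}(S(j),S(j))\ne0$, and vanishing of all $\Ext$-groups of higher degree.\eop

\begin{num}\head{Corollary}
\begin{itemize}
\item[(1)] $\dim\Ext^m_A(\De(j),S(k))=h^m(j,k)$ and $\dim\Ext^m_A(\De(j),\De(k))=\sum_{l\le k}h^m(j,l)$.
\item[(2)] Let $\La$ have a least element. The Yoneda algebra of the simple $A$-modules is generated in degrees $0$ and $1$ if and only if the same holds for $K\La$.
\end{itemize}
\end{num}

\textit{Proof.} (1) The first formula is the case $M=\De(j)$, $N=S(k)$ of the theorem. For the second we may assume $j\le k$. The minimal projective resolution of $\De(j)$ involves only the $P(l)$ with $l\ge j$, so we may replace $A$ by $e_UAe_U$ with $U=\La^{(j)}$. Then Theorem \ref{borel} gives $\Ext^m_A(\De(j),\De(k))\cong\Ext^m_B(S_B(j),\De(k))$, and $\De(k)$ is semisimple over $B$ by \ref{frame}(3).

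(2) The composites $B\to A\to A^+$ and $C\to A\to A^-$ are isomorphisms. Hence restriction maps the Yoneda algebra of $A$ onto that of $B$. Conversely, by the theorem it is generated by the images of the Yoneda algebras of $A^+\cong K\La$ and $A^-\cong(K\La)^{op}$.\eop

For a graded poset, the condition in (2) means that all open intervals are Cohen--Macaulay over $K$; see \cite{Po,W}.

Now let $\La$ have a least element, and fix a multiplicative frame. Let $Q$ be the quiver with vertex set $\La$ and arrows $j\rightleftarrows i$ for $j\triangleleft i$. Sending these arrows to $u_{ij}$ and $d_{ji}$ defines a surjection $KQ\to A$. Let $\II$ be its kernel. As in \cite{P1}, for $l\ge j,k$ we fix a path $p(j,l,k)$ which increases from $j$ to $l$ and then decreases to $k$. For each $j<i$ such that $(j,i)$ has $s\ge2$ connected components, choose increasing paths $p_1,\dots,p_s$ from $j$ to $i$, one through each component. Consider the following relations:
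\begin{itemize}
\item[(R1)] all the differences $p_1-p_t$ with $2\le t\le s$;
\item[(R2)] the same differences for the reversed paths;
\item[(R3)] $(b\to k\to a)-\sum_{l>a,b}c_k^l(a,b)\,p(b,l,a)$ for $k\triangleleft a$ and $k\triangleleft b$, where $a=b$ is allowed.
\end{itemize}

\begin{num}\label{rel}\head{Proposition}
These relations generate $\II$, and no generating set of $\II$ has fewer elements.
\end{num}

\textit{Proof.} They generate an ideal $\II'\subseteq\II$. We first show that any two increasing paths from $j$ to $i$ are congruent modulo $\II'$. By induction on the size of the interval, this holds if they share an inner vertex. Any two comparable elements of $(j,i)$ lie on a common increasing path, so it holds if the paths pass through the same component. Then (R1) gives the general case. Decreasing paths are treated in the same way.

List the vertices according to a linear extension of $\La$, and attach to a path the vector counting its visits to each vertex. Applying (R3) to a subpath $b\to k\to a$ removes one visit to $k$ and adds only visits to vertices greater than $k$. So the vector decreases lexicographically, and this rewriting terminates. A path without such a subpath first increases and then decreases. Hence the $p(j,l,k)$ span $KQ/\II'$, and \ref{frame}(1) gives $\II'=\II$.

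In particular $\II$ is admissible. If $\mathfrak a$ is the arrow ideal, then $\II/(\mathfrak a\II+\II\mathfrak a)$ has dimension $\sum_{j,k}\dim\Ext^2_A(S(j),S(k))$ by \cite[\S1]{Bo}, and this is a lower bound for the number of generators. Now $h^1(l,j)$ is $1$ for $l\triangleleft j$ and $0$ otherwise, and $h^2(l,j)=s-1$ if $(l,j)$ has $s\ge1$ components. So the terms $(p,q)=(0,2),(2,0),(1,1)$ in Theorem A(1) count exactly the relations (R1), (R2), (R3).\eop

Together with Theorem \ref{borel}, this proves Theorem A(2).

\section{The characteristic tilting module}
{\small We build tilting modules one vertex at a time, from the top of the poset downwards, by extending a bilinear form. This method is modelled on Fiebig's construction of tilting modules for algebraic and quantum groups \cite{Fi1,Fi2}, and on the inductive description of Reedy diagrams by latching and matching objects (cf.\ \cite{DS}). The smallest extension at each step produces $T(i)$. A larger one, of size independent of the structure constants, produces a module in which everything can be computed in closed form.\par}

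\begin{num}\label{gamma}\head{Definition}\normalfont\
Let $k\le i$, and choose a multiplicative frame of $A[k,i]$. For a chain $\sigma=(\sigma_0<\dots<\sigma_r)$, let $\sigma'$ be the chain obtained by deleting $\sigma_0$. We define matrices $\Gamma_{ji}=(\Gamma(\sigma,\tau))_{\sigma,\tau\in\Ch(j,i)}$ for $j\in[k,i]$. Put $\Gamma_{ii}=(-1)$. For $j<i$ put $\Gamma(\sigma,\tau)=0$ if $\sigma$ or $\tau$ has just two elements, and otherwise
\[
\Gamma(\sigma,\tau)=\begin{cases}
-c_j^{\sigma_2}(\sigma_1,\tau_1)\,\Gamma(\sigma'',\tau'')&\text{if }\sigma_2=\tau_2,\\
\phantom{-}c_j^{\sigma_2}(\sigma_1,\tau_1)&\text{if }\sigma'''=\tau'',\\
\phantom{-}c_j^{\tau_2}(\sigma_1,\tau_1)&\text{if }\sigma''=\tau''',\\
\phantom{-}0&\text{otherwise.}
\end{cases}
\]
\end{num}

\begin{num}\label{tilt}\head{Theorem}
The rank of $\Gamma_{ki}$ is independent of the frame, and for $k\le i$
\begin{equation}\label{char}
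\sum_{k\le j\le i}t_{kj}\cdot\rank\Gamma_{ji}=|\Ch(k,i)|.
\end{equation}
Moreover, $1\le t_{ji}\le t_{ki}\le|\Ch(k,i)|$ for $k\le j\le i$.
\end{num}

This is Theorem B, since $\rank\Gamma_{ii}=1$. As we may pass to $A[k,i]$, we assume for the rest of the section that $\La$ has a least element, and we fix a multiplicative frame.

The proof rests on the following construction. Given finite dimensional vector spaces $N_k$, $k\in\La$, put
\[
V_k=\bigoplus_{l\ge k}N_l,\qquad W_k=\bigoplus_{l>k}N_l.
\]
Suppose that each $V_k$ carries a non-degenerate bilinear form $g_k$, not necessarily symmetric. For $k\le l$ let $d_{kl}:V_l\to V_k$ be the inclusion, and define $u_{lk}:V_k\to V_l$ by
\begin{equation}\label{adj}
g_l(w,u_{lk}v)=g_k(w,v)\qquad(w\in V_l,\ v\in V_k).
\end{equation}
Define a bilinear form $g_k^0$ on $W_k$ by
\begin{equation}\label{gzero}
g_k^0(w,v)=\sum_{l>a,b}c_k^l(a,b)\,g_a(w,d_{al}u_{lb}v)\qquad(w\in N_a,\ v\in N_b,\ a,b>k).
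\end{equation}
We call the family $(N_k,g_k)$ \textit{admissible} if $g_k$ restricts to $g_k^0$ on $W_k$ for every $k$. Note that $g_k^0$ involves only the data at vertices greater than $k$. So admissible families are obtained by descending induction, choosing at each step any non-degenerate extension of $g_k^0$.

\begin{num}\label{constr}\head{Lemma}
For an admissible family, the maps $d_{kl}$ and $u_{lk}$ define an $A$-module $V$ with $e_kV=V_k$. Moreover:
\begin{itemize}
\item[(1)] $V\in\FF(\De)\cap\FF(\nabla)$ and $(V:\De(k))=\dim N_k$.
\item[(2)] The multiplicity of $T(k)$ as a direct summand of $V$ is $\dim N_k-\corank g_k^0$.
\end{itemize}
\end{num}

\textit{Proof.} Let $U$ be an upper set. Over $\bigoplus_{k\in U}Ke_k$, the algebra $e_UAe_U$ is presented by the frame elements and the relations (\ref{mult}), (\ref{str}) with indices in $U$. Indeed, these relations reduce every word to a combination of the products $d_{al}u_{lb}$, which form a basis.

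Our operators clearly satisfy (\ref{mult}). We prove by induction on $|U|$ that they make $\bigoplus_{l\in U}V_l$ an $e_UAe_U$-module. Let $k$ be minimal in $U$, and assume this for $U'=U\setminus\{k\}$. For $a,b>k$ the element $\theta_{ab}=u_{ak}d_{kb}$ of $A$ lies in $e_{U'}Ae_{U'}$. So it already acts as a map $V_b\to V_a$, given by the right side of (\ref{str}). We must show that this map is the composite of the operators $u_{ak}$ and $d_{kb}$. Let $w\in N_{a'}\subseteq V_a$ and $v\in N_{b'}\subseteq V_b$, where $a'\ge a$ and $b'\ge b$. The identity $u_{a'a}\theta_{ab}d_{bb'}=\theta_{a'b'}$ holds in $e_{U'}Ae_{U'}$. Using it, together with (\ref{adj}), (\ref{gzero}) and admissibility, we get
\[
g_a(w,\theta_{ab}v)=g_{a'}(w,\theta_{a'b'}v)=g_k^0(w,v)=g_k(w,v)=g_a(w,u_{ak}(d_{kb}v)).
\]
Since $g_a$ is non-degenerate, the two maps agree. Thus $V$ is an $A$-module.

(1) For an upper set $U$ we have $Be_UV=e_UV$. As $A=CB$, the submodule $J_UV$ equals $Ce_UV$, and its component at $k$ is the sum of the $N_l$ with $l\ge k$ and $l\in U$. Let $l$ be minimal in $U$. Then $J_UV/J_{U\setminus\{l\}}V$ is generated by its component at $l$. Its component at $k$ is $N_l$ if $k\le l$, and zero otherwise. So it is a quotient of $\De(l)^{\dim N_l}$ of the same dimension. This gives the required $\De$-good filtration.

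By (\ref{adj}), the isomorphisms $V_k\to\DD V_k$, $v\mapsto g_k(-,v)$, turn $u_{lk}$ into the restriction map $\DD V_k\to\DD V_l$. Hence, as a $B$-module, $V$ is isomorphic to $\bigoplus_l\DD(e_lB)^{\dim N_l}$, which is injective. By Theorem \ref{borel}, $\Ext^1_A(\De(j),V)\cong\Ext^1_B(S_B(j),V)=0$ for all $j$. So $V$ is $\nabla$-good.

(2) We use the familiar fact that the multiplicity of $T(k)$ is the rank of the composition pairing
\[
\Hom_A(V,\nabla(k))\times\Hom_A(\De(k),V)\to\Hom_A(\De(k),\nabla(k))\cong K.
\]
To see this, note that the rank is additive in $V$ and equals $1$ for $V=T(k)$. Suppose that a composite $\De(k)\to T(i)\to\nabla(k)$ is non-zero. By (F1) and (F3), the first map extends to $T(k)\to T(i)$ and the second lifts to $T(i)\to T(k)$. The resulting endomorphism of $T(k)$ is non-zero on the line $e_kT(k)$. So it is not nilpotent, hence invertible, and $i=k$.

Since $\De(k)=Ae_k/\sum_{l>k}Au_{lk}$, the space $\Hom_A(\De(k),V)$ is
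\[
\{v\in V_k\mid u_{lk}v=0\text{ for all }l>k\}=\{v\in V_k\mid g_k(W_k,v)=0\}=:W_k^\perp,
\]
which has dimension $\dim N_k$. Dually, $\Hom_A(V,\nabla(k))$ consists of the functionals on $V_k$ vanishing on $\sum_{l>k}d_{kl}V_l=W_k$. The pairing is evaluation. Its rank is therefore $\dim W_k^\perp-\dim(W_k^\perp\cap W_k)=\dim N_k-\corank g_k^0$.\eop

\begin{num}\label{explicit}\head{Corollary}
For every $i\in\La$ there is an admissible family with $N_k=0$ for $k\not\le i$, with $N_i=K$, and with $\dim N_k=\corank g_k^0$ for $k<i$. The module of any such family is isomorphic to $T(i)$.
\end{num}

\textit{Proof.} A bilinear form of corank $s$ extends to a non-degenerate form on a space with $s$ further dimensions: pair the new summand perfectly with the left radical and with the right radical, and let it be orthogonal to itself and to chosen complements of these radicals on the respective sides. So the family exists. Now apply Lemma \ref{constr} and (F3).\eop

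\textit{Proof of the theorem.} Fix $i$. Let $N_k$ have basis $\Ch(k,i)$, so that $N_k=0$ for $k\not\le i$. Let $g_i$ have Gram matrix $G_i=(1)$. For $k<i$, the map $\sigma\mapsto\sigma'$ identifies the basis of $N_k$ with that of $W_k$. Let $\Theta_k$ be the matrix $(g_k^0(\sigma',\tau'))_{\sigma,\tau\in\Ch(k,i)}$, and define $g_k$ on $N_k\oplus W_k$ by the Gram matrix
\begin{equation}\label{gram}
G_k=\begin{pmatrix}0&\mathbf 1\\ \mathbf 1&\Theta_k\end{pmatrix},\qquad\text{so that}\qquad G_k^{-1}=\begin{pmatrix}-\Theta_k&\mathbf 1\\ \mathbf 1&0\end{pmatrix}.
\end{equation}
This is an admissible family. We show by descending induction that $\Theta_k=\Gamma_{ki}$ for $k<i$.

Let $\sigma,\tau\in\Ch(k,i)$, and put $a=\sigma_1$, $b=\tau_1$. Then $\sigma'\in N_a$ and $\tau'\in N_b$. Only the terms with $a,b<l\le i$ contribute to (\ref{gzero}). In particular $\Theta_k(\sigma,\tau)=0$ if $a=i$ or $b=i$. Otherwise fix such an $l$. For every chain $x$ in the basis of $V_l\subseteq W_a\cap W_b$ we have
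\[
g_l(x,u_{lb}\tau')=g_b(x,\tau')=\delta_{x,\tau''},\qquad g_a(\sigma',x)=\delta_{\sigma'',x}.
\]
Hence $g_a(\sigma',d_{al}u_{lb}\tau')$ is the entry $G_l^{-1}(\sigma'',\tau'')$ if $\sigma''$ and $\tau''$ both lie in $V_l$, and is zero otherwise. That is,
\[
\Theta_k(\sigma,\tau)=\sum_{l\le\sigma_2,\tau_2}c_k^l(a,b)\,G_l^{-1}(\sigma'',\tau'').
\]
By (\ref{gram}), a term can be non-zero only if $l=\sigma_2$ or $l=\tau_2$. If $l=\sigma_2=\tau_2$, the entry of $G_l^{-1}$ is $-\Gamma(\sigma'',\tau'')$; this follows from the induction hypothesis for $l<i$, and from $\Gamma_{ii}=(-1)$ for $l=i$. If $l=\sigma_2<\tau_2$, the entry is $\delta_{\sigma''',\tau''}$. If $l=\tau_2<\sigma_2$, it is $\delta_{\sigma'',\tau'''}$. These are the cases of Definition \ref{gamma}, so $\Theta_k=\Gamma_{ki}$.

For $j<i$ we have $\dim N_j=\dim W_j$, and hence $\dim N_j-\corank g_j^0=\rank\Gamma_{ji}$. For $j=i$ both sides of this equation are $1$. By Lemma \ref{constr}, the module of our family is
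\[
V\cong\bigoplus_{j\le i}T(j)^{\rank\Gamma_{ji}}.
\]
Counting the factors $\De(k)$ on both sides gives (\ref{char}). As $t_{kk}=1$, this equation expresses $\rank\Gamma_{ki}$ through the numbers $t_{kj}$ and the ranks for smaller intervals. So the rank does not depend on the frame. The equation also gives $t_{ki}\le|\Ch(k,i)|$.

Finally, realize $T(i)$ as in Corollary \ref{explicit}, and let $k<j\le i$. The map $u_{jk}:V_k\to V_j$ is surjective, being a restriction of functionals. The space $W_k$ is the sum of the $d_{kb}V_b$ with $b>k$, and only vertices $l>j$ occur in the expansion (\ref{str}) of $u_{jk}d_{kb}$. Hence $u_{jk}W_k\subseteq W_j$. So $V_k/W_k$ maps onto $V_j/W_j$, which says that $t_{ki}\ge t_{ji}$. Since $t_{ii}=1$, all the inequalities follow.\eop

For a multiplicative frame of $A[k,i]$ we put
\[
\Phi_{ki}=\big(c_k^i(a,b)\big)_{k<a,b<i}.
\]
An empty matrix counts as invertible.

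\begin{num}\label{two}\head{Remark}\normalfont\
If $k\triangleleft i$, then $\Gamma_{ki}=(0)$ and $t_{ki}=1$. If $(k,i)$ is an antichain with $m$ elements, then $\Gamma_{ki}$ is $\Phi_{ki}$ bordered by a zero row and a zero column, and $t_{ki}=m+1-\rank\Phi_{ki}$.
\end{num}

\section{The Ringel dual}
{\small By Theorem A(1), the arrows of a weakly 1-quasi-hereditary algebra join neighbours. For the Ringel dual of such an algebra we prove the converse. We also reduce the question to the non-vanishing of determinants much smaller than the matrices $\Gamma_{ki}$.\par}

\begin{num}\label{ringel}\head{Theorem}
The following statements are equivalent:
\begin{itemize}
\item[(i)] $R(A)$ is weakly 1-quasi-hereditary.
\item[(ii)] Every arrow in the quiver of $R(A)$ joins two neighbours in $\La$.
\item[(iii)] $t_{ki}=1$ for all $k\le i$.
\item[(iv)] $\Phi_{ki}$ is invertible for all $k\le i$.
\end{itemize}
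If $\La$ has a least element, it suffices to take $k=1$ in (iii) and (iv), and the conditions say that all $T(i)$ are local. If $\La$ is bounded, they imply that both $A$ and $R(A)$ are 1-quasi-hereditary.
\end{num}

This contains Theorem C. Suppose that $\La$ has a least element. By \ref{frame}(2), every non-zero submodule of $\De(l)$ contains $e_1\De(l)$, so $\soc\De(l)\cong S(1)$. Dually $\topp\nabla(l)\cong S(1)$. Thus the socle of a $\De$-good module and the top of a $\nabla$-good module are sums of copies of $S(1)=\De(1)=\nabla(1)$. By (F1),
\begin{equation}\label{soc}
\soc T(i)\cong\topp T(i)\cong S(1)^{t_{1i}}.
\end{equation}
The next lemma extends part of \cite[Theorem 5.1]{P1} and adds the criterion (c).

\begin{num}\label{det}\head{Lemma}
If $\La$ is bounded, the following are equivalent:
(a) $t_{1n}=1$;\ (b) $\soc P(1)$ is simple;\ (c) $\Phi_{1n}$ is invertible;\ (d) $A$ is 1-quasi-hereditary.
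\end{num}

\textit{Proof.} We may assume $1\ne n$.

(a)$\Rightarrow$(b) By (\ref{soc}), $T(n)$ is a quotient of $P(1)$ with simple socle. All $t_{jn}\ge1$ by Theorem \ref{tilt}, so $\dim T(n)\ge\dim P(1)$ and $T(n)\cong P(1)$.

(b)$\Rightarrow$(a) The module $P(1)$ embeds into $I(1)$, which has the same dimension. So $P(1)$ is an indecomposable module in $\FF(\De)\cap\FF(\nabla)$ with $e_nP(1)\neq0$. Hence $P(1)\cong T(n)$.

(b)$\Leftrightarrow$(c) The local algebra $H=e_1Ae_1$ has the basis $x_a=d_{1a}u_{a1}$, $a\in\La$. Its unit is $x_1$, and by (\ref{mult}) and (\ref{str})
\begin{equation}\label{H}
x_ax_b=\sum_{l>a,b}c_1^l(a,b)\,x_l\qquad(a,b>1).
\end{equation}
The socle of $P(1)$ lies in $e_1P(1)=H$. It consists of the $z\in H$ with $u_{a1}z=0$ for all $a>1$. By \ref{frame}(5) this is equivalent to $x_az=0$ for all $a>1$. So $\soc P(1)$ is the left socle of $H$, and it contains $x_n$.

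Let $\lambda:H\to K$ take the coefficient of $x_n$. The right radical of the form $(y,z)\mapsto\lambda(yz)$ is the largest left ideal in $\ker\lambda$. If the socle is $Kx_n$, this ideal is zero. If the socle is larger, it meets $\ker\lambda$ in a non-zero left ideal. So (b) holds if and only if the form is non-degenerate. In its Gram matrix, the row and the column of $x_1$ have a single non-zero entry, at $x_n$, and vice versa. These entries are $1$, and the remaining block is $\Phi_{1n}$. The determinant is therefore $-\det\Phi_{1n}$.

(a)$\Rightarrow$(d) By \ref{frame}(5) each $P(j)$ embeds into $P(1)$, so $\soc P(j)\cong S(1)$ by (b). As (a) also holds for $A^{op}$, we get $\topp I(j)\cong S(1)$. Finally, (d)$\Rightarrow$(b) is trivial.\eop

\textit{Proof of the theorem.} The lemma applied to $A[k,i]$ shows that $t_{ki}=1$ if and only if $\Phi_{ki}$ is invertible. This gives (iii)$\Leftrightarrow$(iv). Theorem A(1) with $m=1$ gives (i)$\Rightarrow$(ii).

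For $k\le i$ choose a surjection $q_{ki}:\nabla(i)\to\nabla(k)$. It spans $\Hom_A(\nabla(i),\nabla(k))$, because $[\nabla(i):S(k)]=1$. So $q_{kj}q_{ji}$ is a non-zero multiple of $q_{ki}$. Put $\pi_{ki}=q_{ki}\pi_i$. This is a non-zero element of $\Hom_A(T(i),\nabla(k))$, which is the component at $i$ of the standard $R(A)$-module $\De_R(k)=\Hom_A(T,\nabla(k))$ and has dimension $t_{ki}$.

(ii)$\Rightarrow$(iii) Let $Z\subseteq\De_R(k)$ be the span of the $\pi_{ki}$, $i\ge k$. By (ii), $R(A)$ is generated by its vertex idempotents and by maps $f:T(j)\to T(i)$ with $i,j$ neighbours. For such an $f$, the map $\pi_if$ lies in a space of dimension $t_{ij}$. If $j\triangleleft i$, it is zero. If $i\triangleleft j$, it is a multiple of $\pi_{ij}$ by Remark \ref{two}. In both cases $\pi_{ki}f\in Z$. So $Z$ is a submodule. It contains the generator $\pi_{kk}$ of $\De_R(k)$, hence $Z=\De_R(k)$ and $t_{ki}=1$ for all $i\ge k$.

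(iii)$\Rightarrow$(i) Now the $\pi_{ki}$ with $i\ge k$ form a basis of $\De_R(k)$. For $k\le j$, composition with $q_{kj}$ sends $\pi_{ji}$ to a non-zero multiple of $\pi_{ki}$, so it embeds $\De_R(j)$ into $\De_R(k)$. This proves (W1) and (W2) for the standard modules of $R(A)$. For the costandard modules apply the same argument to $A^{op}$, which also satisfies (iii).

If $\La$ has a least element, the assertions follow from $1\le t_{ki}\le t_{1i}$ and (\ref{soc}). If $\La$ is bounded and (i)--(iv) hold, then $A$ is 1-quasi-hereditary by Lemma \ref{det}. Since $R(R(A))\cong A$, the weakly 1-quasi-hereditary algebra $R(A)$ also satisfies (i), so it is 1-quasi-hereditary as well.\eop

\section{Examples}
{\small The first example shows that the upper bound in Theorem B is attained on every poset. The other two are 1-quasi-hereditary in the original sense, and for them we take $K$ algebraically closed.\par}

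\begin{num}\head{Example}\normalfont\
For any $\La$, the relations (\ref{mult}) and (\ref{str}) with all $c_k^l(a,b)=0$ define the dual extension algebra of $K\La$ studied by Deng and Xi \cite{DX}. It is quasi-hereditary with $\De(i)=Ce_i$ and $\DD\nabla(i)=e_iB$, hence weakly 1-quasi-hereditary. Here $\Gamma_{ki}=0$ for $k<i$, so $t_{ki}=|\Ch(k,i)|$.
\end{num}

We use the following construction from \cite{DHM} and \cite[Theorem A]{P3}. Let $H$ be a commutative local self-injective algebra with a basis $(x_i)$ indexed by a bounded poset, such that $x_1=1$ and $Hx_i$ is spanned by the $x_l$ with $l\ge i$. Then $A=\End_H(\bigoplus_iHx_i)$ is 1-quasi-hereditary.

Let $d_{kl}:Hx_l\to Hx_k$ be the inclusion, and let $u_{lk}:Hx_k\to Hx_l$ send $x_k$ to $x_l$. The map $d_{kl}u_{lj}$ sends $x_j$ to $x_l$. So these products are linearly independent, and by dimension they form a basis of $A$. All basis elements of $e_kAe_l$ other than $d_{kl}$ vanish in $\De(l)$, so $d_{kl}$ does not; dually for $u_{lk}$. Thus we have a multiplicative frame. By (\ref{H}), the $c_1^l(a,b)$ are the structure constants of $H$.

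\begin{num}\head{Example}\normalfont\
Let $m\ge2$ and $H=K[z_1,\dots,z_m]/(z_sz_t,\ z_s^3-z_t^3\mid s\ne t)$; the case $m=2$ appears in \cite{P3}. The homogeneous components $H_0,\dots,H_3$ have dimensions $1,m,m,1$. Let $\La$ consist of $1$, $n$ and two antichains $a_1,\dots,a_m$ and $b_1,\dots,b_m$, with $1<a_s<b_t<n$ for all $s,t$.

Choose any $r_1,\dots,r_m\in\{1,\dots,m\}$. Let $(x_{a_s})$ be a basis of $H_1$ whose coordinates with respect to the $z_t$ are all non-zero. Let $(y_s)$ be a basis of $H_1$ in which $y_s$ has exactly $r_s$ non-zero coordinates; a generic matrix with prescribed support containing the diagonal provides one. Put $x_n=z_1^3$, and define a basis $(x_{b_t})$ of $H_2$ by $y_sx_{b_t}=\delta_{st}x_n$. Since $x_{a_s}H_1=H_2$ and $x_{b_t}H_1=H_3$, the construction applies. The matrix $\Phi_{1b_s}$ represents the form $(z,z')\mapsto y_szz'$ on $H_1$, which has rank $r_s$. By Remark \ref{two},
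\[
(T(b_s):\De(1))=m+1-r_s.
\]
So on this one poset the $m$ multiplicities take all values from $1$ to $m$, independently of each other. By Theorem A, all these algebras have $\Ext$-groups between simple modules of the same dimensions. By Theorem \ref{ringel}, the Ringel dual is 1-quasi-hereditary exactly when all $r_s=m$.
\end{num}

\begin{num}\head{Example}\normalfont\
Let $\Sigma$ be a finite simplicial complex. Let $H$ be the trivial extension of the quotient of the Stanley--Reisner ring of $\Sigma$ by the squares of the variables. It is commutative, local and self-injective. It has a basis consisting of the monomials $x_F$, $F\in\Sigma$, and the dual elements $y_F$. A product of basis elements is a basis element or zero, so the construction applies to the divisibility order. Here $1=x_\emptyset$, $n=y_\emptyset$, and $x_F\le y_G$ if and only if $F\cap G=\emptyset$ and $F\cup G\in\Sigma$.

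The $x_F$ with $F\neq\emptyset$ span a copy of the barycentric subdivision of $\Sigma$ in $(1,n)$. Send $x_F$ and $y_F$ to the barycentre of $F$. Every chain is carried by a face of $\Sigma$, so this extends to a retraction of $(1,n)$ onto that copy. Hence the reduced integral homology of $\Sigma$ is a direct summand of that of $(1,n)$. By Theorem A(1),
\[
\dim\Ext_A^m(S(1),S(n))=\dim\widetilde H^{m-2}((1,n);K).
\]
If $\Sigma$ triangulates the real projective plane, this dimension for $m=3$ is larger in characteristic $2$ than in characteristic $0$, although the poset is the same.
\end{num}

\end{document}
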